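# Exact persistence asymptotics for random walks in random scenery and the Matheron–de Marsily model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a one-dimensional random walk in random scenery, or the horizontal coordinate of the Matheron–de Marsily walk. Assume only that the steps and the scenery are centred with finite variance. We prove that $\mathbb P(\max_{1\le k\le n}Z_k\le x)\sim h(x)n^{-1/4}$ at every attainable level $x$, and uniformly for $0\le x=o(n^{3/4})$. We also prove that the persistence probability of the Kesten–Spitzer process is asymptotic to $c_*T^{-1/4}$, and that the same constant $c_*$ governs the growth of $h$.

## 1. Introduction

Let $(X_k,\varepsilon_k)_{k\ge1}$ be i.i.d. pairs in $\mathbb Z\times\{0,1\}$, called the *steps*. Assume that $\mathbb EX_1=0$, $\sigma_X^2=\mathbb EX_1^2\in(0,\infty)$ and $\delta=\mathbb E\varepsilon_1>0$. Without loss of generality, the support of $X_1$ generates $\mathbb Z$. Let $(\xi_y)_{y\in\mathbb Z}$ be i.i.d. real random variables, independent of the steps, with $\mathbb E\xi_0=0$ and $\sigma_\xi^2=\mathbb E\xi_0^2\in(0,\infty)$. Put
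$$S_n=\sum_{k=1}^nX_k,\qquad Z_n=\sum_{k=1}^n\varepsilon_k\xi_{S_k},\qquad M_n=\max_{1\le k\le n}Z_k .$$
We treat the two models of Guillotin-Plantard and Pène [GP1]:

* **(R)** $\varepsilon_k\equiv1$: random walk in random scenery.
* **(M)** $X_k=0$ whenever $\varepsilon_k=1$: the Matheron–de Marsily model.

The Kesten–Spitzer process is $\Delta_t=\int L_t(y)\,d\mathcal W(y)$. Here $L$ is the local time of a standard Brownian motion, and $\mathcal W$ is an independent two-sided standard Brownian motion. Set
$$\sigma=\delta\sigma_\xi\sigma_X^{-1/2},\qquad \kappa=\sigma\,\mathbb E\sup_{[0,1]}\Delta .$$

### Previous results

For symmetric integer scenery with a third moment, [GP1] proves $\mathbb P(M_n\le1)\le n^{-1/4}(\log n)^c$. It also gives a lower bound, with a loss, under an exponential moment assumption. Gaussian scenery was treated in [AG].

The best results I know for these models are due to Aurzada, Guillotin-Plantard and Pène [AGP]; see also [GP2]. They obtain:

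* the upper bound $Cn^{-1/4}$;
* a matching lower bound when the scenery is bounded below;
* in general, a lower bound that loses a factor $b_n$, where $n\mathbb P(\xi_0<-b_n)$ is bounded;
* an asymptotic equivalent at the level $x=-1$, for symmetric scenery with values in $\{-1,0,1\}$.

They point out that their comparison of levels does not transfer such an equivalent to the level $x=1$.

For $\Delta$, the persistence probability is known up to logarithmic factors [CGPS, CGW, AGP]. Mönch [Mö] recently proved exact asymptotics for a different process, fractional Brownian motion of index $H<1/2$, using Gaussian order properties specific to that range.

### New results

**Theorem 1.** In both models the following hold.

**(a)** For every $x\in\mathbb R$, the limit
$$h(x)=\lim_{n\to\infty}n^{1/4}\,\mathbb P(M_n\le x)$$
exists and is finite. It is positive if $x\ge0$ or $\mathbb P(\xi_0\le x)>0$; otherwise $\mathbb P(M_n\le x)=0$ for all $n$. Moreover $\int_{-\infty}^0h(x)\,dx=\frac34\kappa$.

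**(b)** If $x_n=o(n^{3/4})$, then $\mathbb P(M_n\le x)\sim h(x)n^{-1/4}$ uniformly in $0\le x\le x_n$.

**(c)** As $x\to\infty$, $h(x)\sim c_*(x/\sigma)^{1/3}$, where $c_*$ is the universal constant of Theorem 2.

**(d)** For $x\ge0$ and $t\ge1$, the law of $(Z_1,\dots,Z_t)$ given $M_n\le x$ converges in total variation as $n\to\infty$.

**Theorem 2.** There is $c_*\in(0,\infty)$ such that $\mathbb P(\sup_{[0,T]}\Delta\le1)\sim c_*T^{-1/4}$ as $T\to\infty$.

In particular, the probabilities in both main theorems of [GP1] are asymptotic to a positive constant times $n^{-1/4}$. The scenery need not be symmetric, integer-valued or bounded, and no moment beyond the second is required. We do not obtain closed formulas for $h(1)$ or $c_*$.

### Method

From [AGP] we take the use of the expected maximum together with positive association. This determines the asymptotics of $\mathbb EM_n^-$, which is an integral over levels. Two further ingredients separate the levels:

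1. a sharp upper bound when part of the scenery is prescribed (Proposition 7);
2. loss of memory of the time horizon under the conditioning (Proposition 11).

The second is proved scale by scale. It is in the spirit of Kesten's construction of the incipient infinite cluster [Ke], and of uniqueness proofs for Gibbs measures by non-singularity [BLP].

## 2. Preliminaries

Constants $C,c>0$ depend only on the laws of the steps and the scenery, and on any displayed subscripts. Intervals of sites are integer intervals, and $J_L=[-L,L]$. Functions on an interval are extended by zero. For $f:\mathbb Z\to\mathbb R$ put
$$D_k(f)=\sum_{j=1}^k\varepsilon_jf(S_{j-1}),\qquad \|f\|=\sup_{J\text{ finite interval}}\Big|\sum_{y\in J}f(y)\Big| .$$
Doob's inequality gives $\mathbb E\|\xi1_J\|^2\le C|J|$ for finite sets $J$.

In model (M) we have $Z=D(\xi)$, and in model (R) these two processes have the same law. **From now on we take $Z=D(\xi)$.** Write $Z_n^*=\max_{k\le n}|Z_k|$ and $\rho_n=\max_{k\le n}|S_k|$.

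The shift $\theta_t$ deletes the first $t$ steps and replaces $\xi$ by $\xi_{S_t+\cdot}$. It preserves $\mathbb P$, and $Z_k\circ\theta_t=Z_{t+k}-Z_t$.

**Random walk facts.** Let $T_\ell$ be the time of the $\ell$-th visit to $0$ after time $0$. A subscript $z$ on $\mathbb P$ or $\mathbb E$ means $S_0=z$. We use the following classical facts [Sp]:

* $\mathbb P(S_k=y)\le C(k+1)^{-1/2}$ and $\mathbb P(T_1>m)\le Cm^{-1/2}$;
* an excursion from $0$ visits each site once on average;
* an excursion from $0$ hits $z\ne0$ with probability at least $c/|z|$.

The bound $\mathbb E(T_\ell\wedge m)\le\ell\,\mathbb E(T_1\wedge m)$ and the strong Markov property at the first visit to $z$ then give
$$\begin{gathered}\mathbb P(T_\ell>m)\le \frac{C\ell}{\sqrt m},\qquad \mathbb P_z(T_1>m)\le \frac{C|z|}{\sqrt m}\quad(z\neq0),\\ \mathbb E_z\#\{0\le j<T_\ell:S_j=y\}\le C|z|+\ell .\end{gathered}\tag{1}$$

**Association.** Harris' inequality [Ha] says that two decreasing events of independent variables are positively correlated. We apply it to the scenery, conditionally on the steps. If $E$ depends only on the scenery and the first $t$ steps, then $\mathbb P(E\mid\text{steps})$ and $\mathbb P(M_n\circ\theta_t\le x\mid\text{steps})$ are independent. Hence
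$$\mathbb P(E,\ M_n\circ\theta_t\le x)\ge\mathbb P(E)\,\mathbb P(M_n\le x)\tag{2}$$
if $E$ is decreasing in $\xi$. The reverse inequality holds if $E$ is increasing.

**Scaling limit.** The functional limit theorem of Kesten and Spitzer [KS] gives
$$n^{-3/4}M_n\Longrightarrow\sigma\sup_{[0,1]}\Delta .\tag{3}$$
This covers model (M) too, because $Z_k-\delta\sum_{j\le k}\xi_{S_{j-1}}$ is a martingale with second moment $O(k)$.

Let $m_0=0$ and $m_n=\mathbb EM_n^+$. For $1\le r\le n$ put
$$R_{r,n}=\max_{0\le k\le n}Z_k-\max_{r\le k\le n}Z_k .$$
Then
$$\mathbb ER_{r,n}=m_n-m_{n-r},\qquad 0\le R_{r,n}\le2Z_r^*\,1\{M_n\le Z_r^*\}.\tag{4}$$

**Lemma 3.**

1. For every $J\subset\mathbb Z$, $\mathbb E\max_{k\le n}D_k(\xi1_J)^2\le Cn^{3/2}$.
2. The sequence $m_n-m_{n-1}=\mathbb EM_n^-$ is nonincreasing and asymptotic to $\frac34\kappa n^{-1/4}$.
3. For all $a,\eta>0$ there is $q_0>0$ such that, for large $m$, $\mathbb P(Z_m\le-am^{3/4}\mid\text{steps})\ge q_0$ with probability at least $1-\eta$.
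4. For $x\ge0$ and $n\ge1$, $\mathbb P(M_n\le x)\le C(1+x)^{1/3}n^{-1/4}$.

*Proof.* (1) An increment over $m$ steps has second moment at most $\sigma_\xi^2\sum_{i,j<m}\mathbb P(S_i=S_j)\le Cm^{3/2}$. For $n=2^p$, dyadic chaining bounds the $L^2$ norm of the maximum by $C\sum_{j\le p}(2^{p-j}2^{3j/2})^{1/2}\le Cn^{3/4}$.

(2) Since $M_n=Z_1+(\max_{0\le k\le n-1}Z_k)\circ\theta_1$, we have $\mathbb EM_n=m_{n-1}$. This gives the identity, and monotonicity is clear. By (3) and part 1, $m_n\sim\kappa n^{3/4}$ with $0<\kappa<\infty$. The monotone density theorem gives the asymptotics.

(3) Write $Z_m=\sum_yn_y\xi_y$, where the $n_y$ are determined by the steps. We have
$$\sum_y n_y^2\ge\frac{(\sum_{j\le m}\varepsilon_j)^2}{2\rho_m+1},\qquad \mathbb E\sum_y n_y^3\le Cm^2 .$$
So for large $m$, with probability at least $1-\eta$, both $\sum n_y^2\ge c_\eta m^{3/2}$ and $\max n_y\le C_\eta m^{2/3}$. Lindeberg's theorem applies uniformly to such weights.

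(4) On $\{Z_r\le-2r^{3/4},\ M_n\circ\theta_r\le r^{3/4}\}$ we have $R_{r,n+r}\ge r^{3/4}$. For large $r$, (2), (4) and parts 2 and 3 give
$$c\,r^{3/4}\,\mathbb P(M_n\le r^{3/4})\le m_{n+r}-m_n\le Crn^{-1/4}.$$
Choose $r\ge x^{4/3}$ of order $(1+x)^{4/3}$. ∎

## 3. Deterministic perturbations of the scenery

**Lemma 4.**

1. If $f$ has finite support, then for $m\ge1$ and $y>0$,
$$\mathbb E\max_{k\le m}D_k(f)^2\le C\|f\|^2m,\qquad \mathbb P\Big(\max_{k\le m}|D_k(f)|>y\|f\|\sqrt m\Big)\le2e^{-cy}.$$
2. Let $L\ge1$, and let $d$ be supported in $J_L$, with $\|d\|\le K\sqrt L$ and $\sum d\le-\sqrt L$. For integers $u\ge1$, each of the events
$$\{D_k(d)>0\text{ for some }k\ge T_{uL}\},\qquad\{\sup_kD_k(d)>uL^{3/2}\}$$
has probability at most $C_Ke^{-c_K\sqrt u}$.

*Proof.* We first set up two tools.

*The Poisson equation.* Write $\nabla g(y)=g(y+1)-g(y)$ and $g''(y)=\nabla g(y)-\nabla g(y-1)$. Put $q(j)=\mathbb E(X_1-j)^+$ for $j\ge0$ and $q(j)=\mathbb E(j-X_1)^+$ for $j<0$. Then $\sum q=\sigma_X^2/2$. If $\nabla g$ is bounded, the discrete Taylor formula gives
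$$\mathbb Eg(y+X_1)-g(y)=\sum_jq(j)g''(y+j).$$
Taking $g(y)=e^{iy\vartheta}$ shows that, for $\vartheta\notin2\pi\mathbb Z$,
$$\sum_jq(j)e^{ij\vartheta}=\frac{1-\mathbb Ee^{i\vartheta X_1}}{2-2\cos\vartheta}\ne0 .$$
The Fourier series of $q$ therefore never vanishes. By Wiener's lemma, $q$ has a convolution inverse $\tilde q\in\ell^1(\mathbb Z)$.

Given $f$, put $F(y)=\sum_{i\le y}f(i)$ and define $g$ by $\nabla g(y)=\sum_i\tilde q(i)F(y+i)$. Then
$$\mathbb Eg(y+X_1)-g(y)=f(y),\qquad\|\nabla g\|_{\ell^p}\le C\|F\|_{\ell^p}\quad(p=1,2,\infty).\tag{5}$$

*Exponential tails.* Let $H_k=\sum_{j\le k}\varphi(S_{j-1},\varepsilon_j)$ with $|\varphi|\le\lambda$. Let $T$ be deterministic or one of the $T_\ell$. If $\mathbb E_z\max_{k\le T}H_k^2\le\lambda^2/2$ for all $z$, then
$$\mathbb P_z\Big(\max_{k\le T}|H_k|>2i\lambda\Big)\le2^{-i}\qquad(i\ge1).\tag{6}$$
This is the usual John–Nirenberg iteration. With probability at most $1/2$, $|H|$ exceeds $\lambda$ by time $T$. When it first does so it is at most $2\lambda$, and the remaining horizon is no longer than a fresh copy of $T$. The strong Markov property completes the induction.

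*Part 1.* By (5), $\|\nabla g\|_{\ell^\infty}\le C\|f\|$, and $D_k(f)-\delta(g(S_k)-g(S_0))$ is a martingale. Its increments have variance at most $C\|f\|^2$. Doob's inequality gives the moment bound from every starting point, and (6) gives the tail bound.

*Part 2.* Let $a=-\sum d\in[\sqrt L,K\sqrt L]$ and $f=d+a1_{\{0\}}$. Then $F$ vanishes outside $J_L$ and $|F|\le2K\sqrt L$. By (5), the oscillation of $g$ is at most $C_KL^{3/2}$, and $\|\nabla g\|_{\ell^2}^2\le C_KL^2$. Put
$$H_k=D_k(d)+\delta a\,\#\{0\le j<k:S_j=0\}.$$
Then $H_k-\delta(g(S_k)-g(S_0))$ is a martingale. The variance of its increment from the site $y$ is at most
$$\Gamma(y)=3d(y)^2+3a^21_{\{y=0\}}+3\,\mathbb E\big(g(y+X_1)-g(y)\big)^2 .$$
Since $\|g(\cdot+j)-g\|_{\ell^2}\le|j|\,\|\nabla g\|_{\ell^2}$, we have $\sum_y\Gamma(y)\le C_KL^2$. By (1) and Doob's inequality,
$$\mathbb E_z\max_{k\le T_{uL}}H_k^2\le C_KuL^3\qquad(z\in J_L).$$
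This extends to all $z$, because $H$ does not move before the walk enters $J_L$. Now (6) gives
$$\mathbb P\Big(\max_{k\le T_{2uL}}|H_k|>\delta uL^{3/2}\Big)\le2e^{-c_K\sqrt u}.$$
If $T_{uL}\le k\le T_{2uL}$ and $D_k(d)>0$, then $H_k>\delta uL^{3/2}$. Summing over $u,2u,4u,\dots$ bounds the first event. The second bound follows from the first and the last display, since $D_k(d)\le H_k$. ∎

## 4. Persistence with partly prescribed scenery

Let $I\ni0$ be a finite interval and $f\in\mathbb R^I$. Under $\mathbb P^{I,f}$, the scenery equals $f$ on $I$ and has its usual law elsewhere. Let $I_k$ be the smallest interval containing $I$ and $S_0,\dots,S_k$. Let $\mathcal F_k$ be generated by the first $k$ steps and the scenery on $I_k$. Define the nondecreasing adapted process
$$W_k=k^{1/4}+|I_k|^{1/2}+\|\xi1_{I_k}\|+(Z_k^*)^{1/3}.$$
Thus $W_0=|I|^{1/2}+\|f\|$.

Let $\tau$ be a stopping time. Given $\mathcal F_\tau$, on $\{\tau<\infty\}$, the configuration shifted by $\theta_\tau$ has law $\mathbb P^{I',f'}$. Here $I'=I_\tau-S_\tau$, and $f'$ is the revealed scenery seen from $S_\tau$.

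**Lemma 5.** For every bounded stopping time $\tau$,
$$\mathbb E^{I,f}W_\tau^2\le C\big(W_0^2+\mathbb E^{I,f}\tau^{1/2}\big).$$

*Proof.* We drop the superscripts. The Burkholder–Gundy inequality [BG] for centred walks of finite variance gives $\mathbb E\rho_\tau\le C\mathbb E\tau^{1/2}$. This controls $|I_\tau|\le|I|+2\rho_\tau$.

Put $B_k=\|\xi1_{I_k}\|$. Consider the filtration indexed by $r$ that is generated by all the steps and by $\xi|_{J_r}$. In this filtration $\rho_\tau$ is a stopping time. The sums of the unprescribed scenery over $[1,r]$ and over $[-r,-1]$ are martingales. Doob's inequality and optional stopping give
$$\mathbb EB_\tau^2\le C(\|f\|^2+\mathbb E\rho_\tau).$$

Finally, split the scenery into its revealed and unrevealed parts at time $r$. Lemmas 4(1) and 3(1) give
$$\mathbb E[(Z_r^*\circ\theta_r)^2\mid\mathcal F_r]\le C(B_r^2r+r^{3/2}).$$
We have $Z_\tau^*\le|f(0)|+\sum_{r=1,2,4,\dots}1_{\{\tau>r\}}Z_r^*\circ\theta_r$. Subadditivity of $y\mapsto y^{2/3}$ and Jensen's inequality yield
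$$\begin{aligned}\mathbb E(Z_\tau^*)^{2/3}&\le W_0^2+C\,\mathbb E\sum_{r\text{ dyadic},\,r<\tau}\big(B_r^{2/3}r^{1/3}+r^{1/2}\big)\\&\le W_0^2+C\,\mathbb E\big[B_\tau^{2/3}\tau^{1/3}+\tau^{1/2}\big].\end{aligned}$$
To conclude, use $B^{2/3}\tau^{1/3}\le B^2+\tau^{1/2}$. ∎

Let $K\ge1$. By the central limit theorem and Doob's inequality, there are $K'$, $L_K$ and $c_K>0$ such that the compact set
$$\mathcal C(K,L)=\Big\{f\in\mathbb R^{J_L}:\ \sum f\le-(K+1)\sqrt L,\ \|f\|\le K'\sqrt L\Big\}$$
satisfies $\mathbb P(\xi|_{J_L}\in\mathcal C(K,L))\ge c_K$ for $L\ge L_K$. The next lemma shows that replacing the scenery on $J_L$ by an element of this set rarely raises $Z$ by much.

**Lemma 6.** For $K\ge1$ and $\eta>0$ there is $b\ge1$ with the following property. Let $L\ge1$, $f\in\mathbb R^{J_L}$ with $\|f\|\le K\sqrt L$, and $f'\in\mathcal C(K,L)$. Then $\tau=\inf\{k:D_k(f'-f)>bL^{3/2}\}$ satisfies
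$$\mathbb E^{J_L,f}[W_\tau;\tau<\infty]\le\eta\sqrt L .$$

*Proof.* Lemma 4(2) applies to $d=f'-f$. For $y\ge2$ put $u=\lceil\sqrt y\rceil$ and $m=\lceil y^4\rceil L^2$. By (1),
$$\mathbb P(T_{uL}>m)\le Cu/y^2,\qquad\mathbb E(T_{uL}\wedge m)^{1/2}\le CuL\log y .$$
Suppose $\tau<\infty$ and $W_\tau>y\sqrt L$. Then $T_{uL}\le\tau<\infty$, or $T_{uL}>m$, or $W_{T_{uL}\wedge m}>y\sqrt L$. Lemmas 4(2) and 5 give
$$\mathbb P^{J_L,f}(\tau<\infty,\ W_\tau>y\sqrt L)\le C_K\big(e^{-c_K\sqrt u}+uy^{-2}\log y\big)\le C_Ky^{-4/3}.$$
This bound is integrable and does not depend on $b$. Also $\mathbb P(\tau<\infty)\le C_Ke^{-c_K\sqrt b}$. Integrate the minimum of the two bounds over $y$ and take $b$ large. ∎

**Proposition 7.** For all $I,f$, all $x\ge0$ and all $n\ge1$,
$$\mathbb P^{I,f}(M_n\le x)\le C(W_0+x^{1/3})n^{-1/4}.$$
More generally, if $\tau$ is a stopping time and $x\ge0$ is $\mathcal F_\tau$-measurable, then
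$$\mathbb P^{I,f}(M_n\le x\mid\mathcal F_\tau)\le C(W_\tau+x^{1/3})n^{-1/4}\quad\text{on }\{\tau<\infty\}.\tag{7}$$

*Proof.* Since $W_0\ge1$, it suffices to treat $x\ge x_0$, for a constant $x_0$ chosen below. Fix $N$. Let $\Lambda\ge1$ be the smallest constant for which the first inequality holds for all $I,f$, all $x\ge x_0$ and all $n\le N$. Clearly $\Lambda\le N^{1/4}$. We bound $\Lambda$ independently of $N$.

For $n\le N$ and $x\ge x_0$, (7) holds with $C=2\Lambda$. Indeed, if $\tau\ge n/2$, its right side is at least $1$. If $\tau<n/2$, apply the definition of $\Lambda$ to the event $\{M_{n-\tau}\circ\theta_\tau\le x+Z_\tau^*\}$.

Put $w=W_0+x^{1/3}$ and $L=\lceil w^2\rceil$. Then $I\subset J_L$, $x\le L^{3/2}$ and $\sqrt L\le2w$. Condition on $\bar f=\xi|_{J_L}$, which satisfies $\mathbb E^{I,f}\|\bar f\|^2\le CL$.

The event $\{\|\bar f\|>K\sqrt L\}$ contributes to $n^{1/4}\mathbb P^{I,f}(M_n\le x)$ at most
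$$\Lambda\,\mathbb E^{I,f}\big[3\sqrt L+\|\bar f\|;\ \|\bar f\|>K\sqrt L\big]\le C\Lambda w/K .$$
Fix $K$ so that this is at most $\Lambda w/4$. Take $x_0=L_K^{3/2}$, which ensures $L\ge L_K$.

Now suppose $\|\bar f\|\le K\sqrt L$. For $f'\in\mathcal C(K,L)$, take $b$ and $\tau$ from Lemma 6 with $\eta=1/32$. Replacing $\bar f$ by $f'$ adds $D(f'-\bar f)$ to $Z$. Split according to whether $\tau=\infty$, and use (7) with $C=2\Lambda$ and $x^{1/3}\le W_\tau$. This gives
$$\mathbb P^{J_L,\bar f}(M_n\le x)\le\mathbb P^{J_L,f'}\big(M_n\le(b+1)L^{3/2}\big)+4\Lambda\eta\sqrt L\,n^{-1/4}.$$
Average over $f'$, using the i.i.d. law conditioned on $\mathcal C(K,L)$. By Lemma 3(4), the first term on the right becomes at most
$$c_K^{-1}\,\mathbb P\big(M_n\le(b+1)L^{3/2}\big)\le Cwn^{-1/4}.$$
The second is at most $\Lambda wn^{-1/4}/4$.

Altogether $\Lambda\le C+\Lambda/2$, with $C$ independent of $N$. ∎

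Under $\mathbb P$ we use these notions with $I=\{0\}$, conditionally on $\xi_0$. Thus $W_0=1+|\xi_0|$, and $\mathbb EW_r^2\le C\sqrt r$ for $r\ge1$. We record two cases of (7). For $\mathcal F_r$-measurable $Y\ge0$ and for $a>0$,
$$\mathbb E[Y;M_n\le Z_r^*]\le Cn^{-1/4}\,\mathbb E[YW_r],\tag{8}$$
$$\mathbb P(M_n\le-a)\le Cn^{-1/4}\,\mathbb E[1+|\xi_0|;\ \xi_0\le-a].\tag{9}$$
The expectation in (9) is integrable over $a>0$, because $\mathbb E\xi_0^2<\infty$.

## 5. The conditioned process

For a level $x\ge0$ write
$$s=s(x)=\lceil(1+x)^{4/3}\rceil,\qquad A_n=\{M_n\le x\},\qquad Q_n=\mathbb P(\,\cdot\mid A_n).$$
All constants in Sections 5 and 6 are independent of $x$.

**Lemma 8.** There is a function $\beta$ with $\beta(v)\to0$ as $v\to\infty$ such that
$$\mathbb E[R_{r,n};Z_r^*>vr^{3/4}]\le\beta(v)\,rn^{-1/4}\qquad(1\le r\le n).\tag{10}$$
Moreover,
$$c(s/n)^{1/4}\le\mathbb P(A_n)\le C(s/n)^{1/4}\qquad(n\ge s).\tag{11}$$

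*Proof.* We first check that the family $W_r^2/\sqrt r$ is uniformly integrable. After division by $r^{1/4}$, the terms $|I_r|^{1/2}$ and $(Z_r^*)^{1/3}$ are bounded in $L^4$. For the term $\|\xi1_{I_r}\|$, split $\xi$ into a bounded centred part and a centred part of small variance. By Doob's inequality given the steps, the first contribution is bounded in $L^4$ and the second is uniformly small in $L^2$.

By (4), (8) and Cauchy–Schwarz, the left side of (10) is at most
$$Cn^{-1/4}r^{3/4}\,\mathbb E[W_r^2;Z_r^*>vr^{3/4}]^{1/2}.$$
Since $\mathbb P(Z_r^*>vr^{3/4})\le C/v^2$, (10) follows.

The upper bound in (11) is Lemma 3(4). For the lower bound, Lemma 3(2), (4) and (10) give
$$crn^{-1/4}\le\mathbb ER_{r,n}\le2vr^{3/4}\,\mathbb P(M_n\le vr^{3/4})+\beta(v)rn^{-1/4}.$$
Fix $v\ge1$ with $\beta(v)\le c/2$. For $x\ge v$, the choice $r=\lfloor(x/v)^{4/3}\rfloor$ proves the lower bound. For $0\le x<v$, use
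$$cn^{-1/4}\le\mathbb EM_n^-\le a\,\mathbb P(M_n\le0)+\int_a^\infty\mathbb P(M_n\le-u)\,du .$$
By (9), the integral is at most $cn^{-1/4}/2$ for a large fixed $a$. ∎

**Lemma 9.** For $s\le t\le n$ and $E\in\mathcal F_t$,
$$Q_t[W_t^2]\le C\sqrt t,\qquad Q_n(E)\le C\,Q_t(E)^{1/2}.$$

*Proof.* Let $\tau=\inf\{k:Z_k>x\}$. Lemma 3(4) gives $\mathbb E(\tau\wedge t)^{1/2}\le C(st)^{1/4}$. Hence $\mathbb E[W_t^2;A_t]\le C(st)^{1/4}$ by Lemma 5, and (11) gives the first bound. By (7) and (11), $Q_n(E)\le Ct^{-1/4}Q_t[W_t;E]$. Apply Cauchy–Schwarz. ∎

**Lemma 10 (repulsion from the barrier).** As the integer $K$ tends to infinity,
$$Q_n\big(Z_k>-t^{1/12}k^{2/3}\text{ for some }k\in[Kt,n]\big)\longrightarrow0,$$
uniformly in $x\ge0$, $t\ge s$ and $n\ge Kt$.

*Proof.* *A counting bound.* For integers $1\le p\le r\le n$ and reals $a,y>0$, let
$$E=\Big\{\max_{p\le k\le n}Z_k\le-a,\ \max_{r\le k\le n}Z_k>-y\Big\}.$$
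We claim that
$$\mathbb P(E)\le C\,\frac ya\,\frac pr\Big(\frac rn\Big)^{1/4}.\tag{12}$$

Let $i_1<\dots<i_\nu$ be the multiples $i$ of $p$ in $[0,r-p]$ for which $\theta_i^{-1}E$ occurs. Suppose $\nu\ge1$. Then $Z_{i_{j+1}}\le Z_{i_j}-a$ for $j<\nu$. Some $k\in[i_1+r,i_1+n]$ satisfies $Z_k>Z_{i_1}-y$. Since $k-i_\nu\in[p,n]$, it also satisfies $Z_k\le Z_{i_1}-\nu a$. Thus $\nu\le y/a$.

Furthermore $Z_k\le Z_{i_1}$ for all $k\in[r,n]$, so $M_n\le Z_r^*$. By stationarity and (8),
$$\lfloor r/p\rfloor\,\mathbb P(E)=\mathbb E\nu\le\frac ya\,\mathbb P(M_n\le Z_r^*)\le C\,\frac ya\Big(\frac rn\Big)^{1/4}.$$
This proves (12).

*Reduction to a negative level.* Fix an integer $1\le m\le K$, put $p=ms$, and let
$$U=\{Z_{is}-Z_p<2s^{3/4}\text{ for all }0\le i<m\}.$$
This event is increasing in $\xi$. On $U$, either some $Z_s^*\circ\theta_{is}$ with $i<m$ exceeds $m^{3/5}s^{3/4}$, or $\max_{k<p}(Z_k-Z_p)\le3m^{3/5}s^{3/4}$.

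The reversed process $(Z_{p-j}-Z_p)_{j\le p}$ has the law of our model built from $(-X,\varepsilon,-\xi)$. Parts 1 and 4 of Lemma 3 therefore give
$$\mathbb P(U)\le Cm^{-1/5}+Cm^{-1/20}.$$

Let $E_0$ be the intersection of $A_n$ with the event in the statement. By the reversed form of (2),
$$\mathbb P(E_0)=\mathbb P(\theta_p^{-1}E_0)\le Cm^{-1/20}\,\mathbb P(A_n)+\mathbb P(U^c\cap\theta_p^{-1}E_0).$$
On the last event, some $i<m$ satisfies $Z_p-Z_{is}\le-2s^{3/4}$. Take a union bound over $i$, shift by $is$, and put $j=p-is$. The shifted process satisfies
$$\max_{p\le k\le n+j}Z_k\le-s^{3/4},\qquad Z_{j+k}>Z_j-t^{1/12}k^{2/3}\ \text{ for some }k\in[Kt,n].$$
In particular $M_n\le Z_p^*$. There are two cases.

* If $Z_p^*>K^{2/3}s^{3/4}$, then (8), Cauchy–Schwarz and Lemma 3(1) bound the probability by $CmK^{-2/3}(s/n)^{1/4}$.
* Otherwise $Z_{j+k}>-2t^{1/12}(j+k)^{2/3}$. Apply (12) with horizon $n+j$, $a=s^{3/4}$, $r=2^\ell Kt\le n+j$ and $y=4t^{1/12}r^{2/3}$. Summing over $\ell\ge0$ gives at most $CmK^{-1/12}(s/n)^{1/4}$.

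By (11), $Q_n(E_0)\le Cm^{-1/20}+Cm^2K^{-1/12}$. Let $K\to\infty$ and then $m\to\infty$. ∎

## 6. Loss of memory of the horizon

**Proposition 11.** For every $\gamma\in(0,1)$ there is $K_\gamma$ such that, for all $x\ge0$, $t\ge s$ and $n,n'\ge K_\gamma t$,
$$\sup_{E\in\mathcal F_t}|Q_n(E)-Q_{n'}(E)|\le\gamma .$$

*Proof.* Put
$$g=\frac{1_{A_n}}{\mathbb P(A_n)}-\frac{1_{A_{n'}}}{\mathbb P(A_{n'})},\qquad g_k=\mathbb E[g\mid\mathcal F_k],\qquad V(k)=\mathbb E|g_k| .$$
The function $V$ is nondecreasing and at most $2$. The supremum in the statement equals $V(t)/2$.

**Claim.** There are integers $t_0,K\ge2$ and a constant $c_0>0$, depending only on $\gamma$, with the following property. If $t\ge\max(t_0,2s)$, $n,n'\ge N:=Kt$ and $V(t)\ge\gamma$, then $V(N)\ge V(t)+c_0$.

Since $V\le2$, iterating the claim proves the proposition with $K_\gamma=2t_0K^{\lceil2/c_0\rceil}$.

To prove the claim, we construct a set $G$ of typical initial pieces and a set $G'$ of favourable ones. Almost every continuation that survives after a typical piece also survives after a favourable one. This forces $g_N$ to take both signs after a favourable piece, which makes $V$ grow. We choose constants in the order $v,b,K_1,K$, and take $t_0$ large. Estimates stated for $n$ also hold for $n'$.

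**Step 1: typical initial pieces.** Let $v\ge1$ and $L=\lceil v^2\sqrt t\rceil$. Split the configuration into two independent parts:

* $\omega$ consists of the first $t$ steps and $f=(\xi_{S_t+y})_{y\in J_L}$;
* $\zeta$ consists of the later steps and $(\xi_{S_t+y})_{|y|>L}$.

Write $d\omega$ and $d\zeta$ for their laws. Given $\omega$, the configuration shifted by $\theta_t$ has law $\mathbb P^{J_L,f}$. On $\Omega_0=\{|I_t|\le L\}$, all $\mathcal F_t$-measurable variables are functions of $\omega$. For $\omega,\omega'\in\Omega_0$ with sceneries $f,f'$, we have
$$Z_{t+j}(\omega',\zeta)-Z_{t+j}(\omega,\zeta)=Z_t(\omega')-Z_t(\omega)+D_j(f'-f),\tag{13}$$
where $D$ is computed from the steps in $\zeta$.

Since $\mathbb E[\|f\|^2\mid\mathcal F_t]\le C(W_t^2+L)$, Lemma 9 gives
$$Q_t\big[W_t^2+\|f\|^2\big]\le CL .\tag{14}$$
Define
$$G=A_t\cap\{W_t\le\sqrt L,\ \|f\|\le v^2\sqrt L\}\subset\Omega_0 .$$
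Lemma 9 gives $Q_t(\Omega_0^c)\le C/v^2$ and $Q_n(W_t>\sqrt L)\le C/v$. On $A_t\cap\{W_t\le\sqrt L\}$, Proposition 7 gives $\mathbb P(A_n\mid\omega)\le C(\sqrt L+\|f\|)n^{-1/4}$. So by (11) and (14),
$$Q_n\big(W_t\le\sqrt L,\ \|f\|>v^2\sqrt L\big)\le Ct^{-1/4}Q_t\big[\|f\|;\|f\|>v^2\sqrt L\big]\le C/v .$$
Fix $v$ so large that
$$Q_n(G^c)\le\gamma/32,\qquad Q_t(\Omega_0^c)\le1/4 .\tag{15}$$

**Step 2: favourable initial pieces.** Let $\mathcal C=\mathcal C(v^2,L)$. Take $b$ from Lemma 6, applied with $v^2$ and with a small $\eta=\eta(v,\gamma)$ specified in Step 3. Let $\mathcal C^\downarrow$ be the closed set of functions lying pointwise below some element of $\mathcal C$. Define
$$G'=A_t\cap\Omega_0\cap\{f\in\mathcal C^\downarrow\}\cap\{Z_t\le-(b+1)L^{3/2}\}\cap\{W_t+\|f\|\le K_1\sqrt L\}.$$
We show that, for suitable $K_1$ and $t_0$,
$$\mathbb P(G')\ge c_\gamma\mathbb P(A_t)\ge c_\gamma\mathbb P(G).\tag{16}$$

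Let $t'=\lfloor t/2\rfloor$ and
$$q=\mathbb P\big(Z_t-Z_{t'}\le-x-(b+1)L^{3/2}\mid\text{steps}\big).$$
The variable $q$ depends only on the steps in $(t',t]$, so it is independent of $A_{t'}$. We have $x\le t^{3/4}$, and $\mathbb P(A_{t'})\le C\mathbb P(A_t)$ by (11). Lemma 3(3) therefore gives $q_0>0$ such that, for large $t$,
$$\mathbb P(A_t,\ q<q_0)\le\mathbb P(A_{t'})\,\mathbb P(q<q_0)\le\mathbb P(A_t)/4 .$$

The events $A_t$, $\{f\in\mathcal C^\downarrow\}$ and the event defining $q$ are all decreasing in $\xi$. By Harris' inequality given the steps, the first four events in the definition of $G'$ have an intersection of probability at least
$$c_v\,\mathbb E[q;A_t\cap\Omega_0]\ge c_vq_0\,\mathbb P(A_t)/2 .$$
By (14), the fifth condition removes at most $CK_1^{-2}\mathbb P(A_t)$. A large $K_1$ gives (16).

**Step 3: exchanging initial pieces.** For $\omega\in G$ and $\omega'\in G'$ put
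$$e_n(\omega,\omega')=\frac1{\mathbb P(A_n)}\int1_{A_N}(\omega,\zeta)\,\big|1_{A_n}(\omega,\zeta)-1_{A_n}(\omega',\zeta)\big|\,d\zeta .$$
We show that, for large $K$,
$$\iint_{G\times G'}e_n\,d\omega\,d\omega'\le\frac\gamma{16}\,\mathbb P(G').\tag{17}$$
We use $\mathbb P(G)/\mathbb P(A_n)\le C(n/t)^{1/4}$, which follows from (11). The integrand defining $e_n$ is nonzero in two cases.

*Case A: $(\omega,\zeta)\in A_n$ and $(\omega',\zeta)\notin A_n$.* Choose $f''\in\mathcal C$ with $f'\le f''$. We have $\omega'\in A_t$ and $Z_t(\omega')-Z_t(\omega)\le-bL^{3/2}$. So (13) forces $D_j(f''-f)>bL^{3/2}$ for some $j$. In other words, the stopping time of Lemma 6 for $f''-f$ is finite.

Apply (7) at that time under $\mathbb P^{J_L,f}$, with horizon $n-t\ge n/2$ and level $x-Z_t(\omega)\in[0,2L^{3/2}]$. By Lemma 6, the set of such $\zeta$ has measure at most $C\eta\sqrt L\,n^{-1/4}$. The contribution to (17) is at most $C\eta v\,\mathbb P(G')$, where $C$ depends on none of our choices. We choose $\eta$ so that $C\eta v\le\gamma/32$.

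*Case B: $(\omega',\zeta)\in A_n$ and $(\omega,\zeta)\in A_N\setminus A_n$.* Then $Z_k(\omega,\zeta)>0$ for some $k\in(N,n]$. For this $k$, either
$$Z_k(\omega',\zeta)>-t^{1/12}k^{2/3}\qquad\text{or}\qquad Z_k(\omega,\zeta)-Z_k(\omega',\zeta)>t^{1/12}k^{2/3}.$$
Below, $o(1)$ refers to $K\to\infty$ and is uniform in $x,t,n$. By Lemma 10 and (16), the first alternative contributes at most $o(1)\mathbb P(G)=o(1)\mathbb P(G')$.

For the second alternative, note that $|Z_t(\omega)-Z_t(\omega')|\le C_\gamma t^{3/4}$ and $\|f-f'\|\le C_\gamma t^{1/4}$. For large $K$, (13) then implies one of the events
$$E_r=\Big\{\max_{j\le2r}|D_j(f-f')|>\tfrac12t^{1/12}r^{2/3}\Big\},\qquad r=2^\ell(K-1)t,\quad\ell\ge0 .$$
By Lemma 4(1), $\mathbb P(E_r)\le2\exp(-c_\gamma(r/t)^{1/6})$.

Apply (7) under $\mathbb P^{J_L,f'}$ at time $2r$, followed by Cauchy–Schwarz and Lemma 5. The set of $\zeta$ concerned has measure at most
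$$C_\gamma n^{-1/4}\sum_rr^{1/4}e^{-c_\gamma(r/t)^{1/6}}=o(1)\,(t/n)^{1/4}.$$
Its contribution to (17) is again $o(1)\mathbb P(G')$. This proves (17).

**Step 4: growth of $V$.** Let $H$ be the event that $(S_k-S_t)_{t\le k\le N}$ visits both $L$ and $-L$. It depends only on the steps in $\zeta$. By (1), $\mathbb P(H^c)\le Cv^2K^{-1/2}$, so
$$Q_N(H^c)\le\frac{\mathbb P(A_t)\,\mathbb P(H^c)}{\mathbb P(A_N)}\le Cv^2K^{-1/4}.$$
By Lemma 9 we may enlarge $K$ so that $Q_n(H^c)\le\gamma/32$.

We have $G\cap H\in\mathcal F_N$, and $\mathbb Eg_N^\pm=V(N)/2\ge\gamma/2$ because $\mathbb Eg=0$. Together with (15), this gives
$$\mathbb E[g_N^\pm;G\cap H]\ge\frac\gamma2-(Q_n+Q_{n'})\big((G\cap H)^c\big)\ge\frac{3\gamma}8 .\tag{18}$$

Let $\mathcal O$ be generated by the steps in $(t,N]$ and by the scenery coordinates of $\zeta$ in the interval spanned by $(S_k-S_t)_{t\le k\le N}$. On $\Omega_0\cap H$, this interval equals $I_N-S_t$ and contains $J_L$. So on this event $\mathcal F_N$ is generated by $\omega$ and $\mathcal O$. Consequently, for $\omega\in\Omega_0$, the function $g_N(\omega,\cdot)$ agrees on $H$ with the conditional expectation of $g(\omega,\cdot)$ given $\mathcal O$. The $\sigma$-field $\mathcal O$ does not depend on $\omega$.

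Put $a^\pm(\omega')=\int g_N^\pm(\omega',\zeta)\,d\zeta$. Fix a sign, $\omega\in G$ and $\omega'\in G'$. The set
$$Y=\{\zeta\in H:\ \pm g_N(\omega,\zeta)>0\}$$
belongs to $\mathcal O$, and $(\omega,\zeta)\in A_N$ for $\zeta\in Y$. Hence
$$\begin{aligned}a^\pm(\omega')&\ge\pm\int_Yg(\omega',\zeta)\,d\zeta\\&\ge\pm\int_Yg(\omega,\zeta)\,d\zeta-(e_n+e_{n'})(\omega,\omega')\\&=\int_Hg_N^\pm(\omega,\zeta)\,d\zeta-(e_n+e_{n'})(\omega,\omega').\end{aligned}$$
Integrate over $\omega\in G$ and use (18). The resulting lower bound is the same for both signs. Integrating it over $\omega'\in G'$ and using (17) gives
$$\mathbb P(G)\int_{G'}\min(a^+,a^-)\,d\omega'\ge\Big(\frac{3\gamma}8-\frac\gamma8\Big)\mathbb P(G').$$
On $G'$, the sign of $g_t$ is determined by $\omega'$. Therefore
$$\begin{aligned}V(N)-V(t)&=2\,\mathbb E[g_N^-;g_t>0]+2\,\mathbb E[g_N^+;g_t\le0]\\&\ge2\int_{G'}\min(a^+,a^-)\,d\omega'\ \ge\ \frac\gamma2\,\frac{\mathbb P(G')}{\mathbb P(G)} .\end{aligned}$$
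By (16), this proves the claim. ∎

## 7. Proofs of the theorems

Theorem 1(d) follows at once from Proposition 11. The other statements rest on a uniform Cauchy estimate.

**Lemma 12.** For every small $\eta>0$ there is $K$ such that, for all integers $r\ge1$, all $|x|\le r^{3/4}$ and all $n,n'\ge Kr$,
$$\big|n^{1/4}\mathbb P(M_n\le x)-n'^{1/4}\mathbb P(M_{n'}\le x)\big|\le C\eta\,r^{1/4}.$$

*Proof.* Choose $v\ge1$ with $\beta(v)\le\eta$, and put $y=vr^{3/4}$. In this proof $Q_n$ refers to the level $y$. Note that $r\le s(y)\le C_vr$. Set
$$\alpha_n=(n/r)^{1/4}\,\mathbb P(M_n\le y)\le C_v,\qquad Y_n=r^{-3/4}R_{r,n}1\{Z_r^*\le y\}.$$
By (4), $0\le Y_n\le2v$, and $Y_n$ vanishes off $\{M_n\le y\}$. When $n/r$ is large, Lemma 3(2), (4) and (10) give
$$\big|\alpha_nQ_n[Y_n]-\tfrac34\kappa\big|\le2\eta .\tag{19}$$

Let $\gamma>0$. By Lemma 10 there is $K_1=K_1(\gamma)$ such that, with $t=K_1s(y)$,
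$$Q_n\Big(\max_{t\le k\le n}Z_k\ge-y\Big)\le\gamma\qquad(n\ge t).$$
Outside this event, $Y_n=Y_t$ and $1\{M_n\le x\}=1\{M_t\le x\}$. For $n,n'\ge K_\gamma t$, Proposition 11 then gives
$$|Q_n[Y_n]-Q_{n'}[Y_{n'}]|\le6v\gamma,\qquad|Q_n(M_n\le x)-Q_{n'}(M_{n'}\le x)|\le3\gamma .$$
Choose $\gamma$ so that $6v\gamma C_v\le\eta$. By (19), both $\alpha_nQ_n[Y_n]$ and $\alpha_{n'}Q_n[Y_n]$ lie within $3\eta$ of $\frac34\kappa$. Hence $\alpha_{n'}=\alpha_n(1+O(\eta))$.

Finally, $\alpha_nQ_n(M_n\le x)=(n/r)^{1/4}\mathbb P(M_n\le x)$. By Lemma 3(4), this is bounded by a constant independent of $v$. It therefore differs from $\alpha_{n'}Q_{n'}(M_{n'}\le x)$ by $O(\eta)$. ∎

**Proof of Theorem 1(a) and (b).** By Lemma 12, $h(x)$ exists and is finite. Letting $n'\to\infty$ shows that for every $\eta>0$ there is $K_\eta$ such that
$$\big|n^{1/4}\mathbb P(M_n\le x)-h(x)\big|\le\eta(1+|x|)^{1/3}\quad\text{whenever }n\ge K_\eta(1+|x|)^{4/3}.\tag{20}$$
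By (11),
$$c(1+x)^{1/3}\le h(x)\le C(1+x)^{1/3}\qquad(x\ge0).\tag{21}$$
Together, (20) and (21) prove (b).

For $x<0$, (2) gives $h(x)\ge\delta\,\mathbb P(\xi_0\le x)\,h(0)$. On the other hand, $\mathbb P(M_n\le x)\le\mathbb P(\xi_0\le x)$. This proves the positivity criterion.

By (9), dominated convergence and Lemma 3(2),
$$\int_{-\infty}^0h(x)\,dx=\lim_{n\to\infty}n^{1/4}\,\mathbb EM_n^-=\tfrac34\kappa .\qquad∎$$

**Proof of Theorem 1(c) and Theorem 2.** Let $F(u)=\mathbb P(\sup_{[0,1]}\Delta\le u)$. Fix $\eta>0$, and let $u>0$ be a continuity point of $F$ with $(\sigma u)^{-4/3}>2K_\eta$. Put $n=\lfloor(x/(\sigma u))^{4/3}\rfloor$ and let $x\to\infty$. By (3), $\mathbb P(M_n\le x)\to F(u)$. So (20) gives
$$\limsup_{x\to\infty}\Big|\frac{h(x)}{(x/\sigma)^{1/3}}-\frac{F(u)}{u^{1/3}}\Big|\le\eta\,\sigma^{1/3}.$$
Since $\eta$ is arbitrary, $h(x)(x/\sigma)^{-1/3}$ converges to a limit $c_*$. By (21), $c_*\in(0,\infty)$.

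The same display shows that $u^{-1/3}F(u)\to c_*$ as $u\downarrow0$ along continuity points. By monotonicity of $F$, this holds along all $u$. In particular $c_*$ depends only on $\Delta$. By self-similarity,
$$\mathbb P\Big(\sup_{[0,T]}\Delta\le1\Big)=F(T^{-3/4})\sim c_*T^{-1/4}.\qquad∎$$

## References

[AG] F. Aurzada, N. Guillotin-Plantard, *Persistence exponent for discrete-time, time-reversible processes*, arXiv:1502.06799.

[AGP] F. Aurzada, N. Guillotin-Plantard, F. Pène, *Persistence probabilities for stationary increment processes*, Stochastic Process. Appl. 128 (2018); arXiv:1606.00236.

[BG] D. L. Burkholder, R. F. Gundy, *Extrapolation and interpolation of quasi-linear operators on martingales*, Acta Math. 124 (1970).

[BLP] J. Bricmont, J. L. Lebowitz, C.-E. Pfister, *On the equivalence of boundary conditions*, J. Stat. Phys. 21 (1979).

[CGPS] F. Castell, N. Guillotin-Plantard, F. Pène, B. Schapira, *On the one-sided exit problem for stable processes in random scenery*, Electron. Commun. Probab. 18 (2013), no. 33.

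[CGW] F. Castell, N. Guillotin-Plantard, F. Watbled, *Persistence exponent for random processes in Brownian scenery*, ALEA 13 (2016), 79–94.

[GP1] N. Guillotin-Plantard, F. Pène, *Persistence exponent for random walk on directed versions of $Z^2$*, arXiv:1508.07144.

[GP2] N. Guillotin-Plantard, F. Pène, *On the survival probability in the Matheron–De Marsily model*, arXiv:1512.01069.

[Ha] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. 56 (1960). For general independent variables, see J. D. Esary, F. Proschan, D. W. Walkup, *Association of random variables, with applications*, Ann. Math. Statist. 38 (1967).

[Ke] H. Kesten, *The incipient infinite cluster in two-dimensional percolation*, Probab. Theory Related Fields 73 (1986).

[KS] H. Kesten, F. Spitzer, *A limit theorem related to a new class of self-similar processes*, Z. Wahrsch. Verw. Gebiete 50 (1979), 5–25.

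[Mö] C. Mönch, *Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion*, arXiv:2607.21374.

[Sp] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
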